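\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Type}{Type}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy
\title[On the de Branges chains with spectrum $\mathbb Z$]
{On the de Branges chains with spectrum $\mathbb Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{De Branges spaces, exponential type, indivisible intervals,
Cauchy transforms.}
\subjclass[2020]{Primary: 46E22, Secondary: 30D15}

\begin{abstract}
Belov and Borichev proved that in a regular de Branges space with spectrum
$\mathbb Z$, two de Branges subspaces of equal exponential type differ by at
most one dimension. We give a short proof, based on the
Phragm\'en--Lindel\"of principle and an elementary estimate of Cauchy sums.
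It uses neither P\'olya sequences nor the Beurling--Malliavin theory.
The absence of contiguous indivisible intervals, which is an ingredient of
the original proof, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction and main results}

The exponential type does not decrease along a chain of de Branges spaces,
but it may stay constant on a large part of the chain. Belov and Borichev
\cite{BB} discovered that in a regular space with spectrum $\mathbb Z$ it
can stay constant only for a single step, of dimension one. The aim of this
note is to give a simple proof of their theorem. Our general references for
the de Branges theory are \cite{dB,Rom}.

Let $\nu$ be a positive measure on $\mathbb R$ with
\begin{equation}
\int_{\mathbb R}\frac{d\nu(x)}{1+x^2}<\infty.
\label{nu1}
\end{equation}
A non-zero Hilbert space of entire functions with the norm of $L^2(\nu)$ is
a {\it regular de Branges space} if its point evaluations are bounded and it
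is invariant under the operations
$$
f^*(z)=\overline{f(\bar z)},\qquad
(D_wf)(z)=\frac{f(z)-f(w)}{z-w},\quad w\in\mathbb C.
$$
Such spaces consist of functions of the Cartwright class, and they form an
increasing chain $\mathcal H_{t,\nu}$. The parameter $t$ runs either over
$(0,\infty)$ or over a finite interval $(0,L]$. In the second case, the
restriction to $\supp\nu$ maps $\mathcal H_{L,\nu}$ onto $L^2(\nu)$; see
\cite[Theorem 17]{Rom}.

For $\nu=\sum_{n\in\mathbb Z}\nu_n\delta_n$ with all $\nu_n>0$, the second
case has a familiar explicit description. Namely,
\begin{equation}
\sum_{n\in\mathbb Z}\frac1{\nu_n(1+n^2)}<\infty,
\label{nu2}
\end{equation}
and $\mathcal H_{L,\nu}$ is the space $\mathcal H(\nu)$ of all entire
functions $f$ such that
$\|f\|^2=\sum_{n\in\mathbb Z}|f(n)|^2\nu_n<\infty$ and
\begin{equation}
f(z)=\frac{\sin\pi z}{\pi}\sum_{n\in\mathbb Z}\frac{(-1)^nf(n)}{z-n}.
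\label{lag}
\end{equation}
This description is the starting point of \cite{BB}, where the space is
written as $\mathcal{HC}(\mu)$ with $\mu_n=1/\nu_n$. For completeness, we
verify it in Section~\ref{se5}. By the Cauchy--Schwarz inequality,
conditions \eqref{nu1} and \eqref{nu2} give
\begin{equation}
\sum_{n\in\mathbb Z}\frac{|f(n)|\nu_n}{1+|n|}<\infty,\qquad
\sum_{n\in\mathbb Z}\frac{|f(n)|}{1+|n|}<\infty,\qquad f\in L^2(\nu).
\label{cs}
\end{equation}

The chain is generated by a canonical system. The maximal intervals on which
its trace normalized Hamiltonian is a constant matrix of rank one are called
{\it indivisible}. They correspond to the pairs
$\mathcal H''\subset\mathcal H'$ of members of the chain with
$\dim(\mathcal H'\ominus\mathcal H'')=1$, where $\mathcal H''=\{0\}$ is also
allowed; see \cite[Section 4.3]{Rom} and \cite[Problem 86]{dB}. Two such
intervals are {\it contiguous} when the larger space of one pair is the
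smaller space of the other.

\begin{theorem}[{\cite[Theorem 1]{BB}}]
Let $\supp\nu=\mathbb Z$, and let \eqref{nu1} and \eqref{nu2} hold. Then no
two indivisible intervals in the chain of $\mathcal H(\nu)$ are contiguous.
For some such $\nu$, the chain does have an indivisible interval.
\label{th1}
\end{theorem}

\subsection{Exponential type}

Write $t(f)$ for the exponential type of an entire function $f$. Every space
$\mathcal H$ in the chain has a representation like \eqref{lag}, in which
the sine is replaced by an entire function $A=A^*$ with simple real zeros,
and one sets $\Type(\mathcal H)=t(A)$. Then $t(f)\le\Type(\mathcal H)$ for
all $f\in\mathcal H$, with equality for
$h=A/(\cdot-\lambda)\in\mathcal H$, where $\lambda$ is any zero of $A$.
Since $h=h^*$ is of the Cartwright class and has only real zeros, the
Nevanlinna formula \cite[Lecture 16]{Lev} gives
\begin{equation}
\frac{\log|h(iy)|}{|y|}
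=t(h)+\frac1\pi\int_{\mathbb R}\frac{\log|h(x)|}{x^2+y^2}\,dx
\longrightarrow\Type(\mathcal H),\qquad |y|\to\infty.
\label{type}
\end{equation}

Here is the main result.

\begin{theorem}[{\cite[Theorem 6]{BB}}]
Suppose that $\nu$ satisfies \eqref{nu1}, that $\supp\nu=\mathbb Z$, and
that the chain $\mathcal H_{t,\nu}$ is parametrized by a finite interval
$(0,L]$. If two of its members $\mathcal H_2\subset\mathcal H_1$ have equal
exponential types, then
$$
\dim(\mathcal H_1\ominus\mathcal H_2)\le1.
$$
\label{th2}
\end{theorem}

The only earlier proof that we know of is the one in \cite{BB}. It has two
parts. The case of finite codimension is reduced to Theorem~\ref{th1}, which
is proved there by means of sampling theorems (including those of Cartwright
and of Agmon \cite{Ag}) and the Khrushchev--Vinogradov version of Boole's
lemma \cite{KV}. In the case of infinite codimension, one constructs a
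rapidly decaying function $F\in\mathcal H_1\ominus\mathcal H_2$ and replaces
$\mathbb Z$ by a new set of nodes that stays away from the zeros of $F$.
This leads to an interpolation formula with a remainder of zero exponential
type. A transcendental remainder is then excluded by the
Mitkovski--Poltoratski description of P\'olya sequences \cite{MP} and the
second Beurling--Malliavin theorem \cite{BM}.

We work with a remainder of the same kind, but keep the nodes $\mathbb Z$
and take an arbitrary $F\in\mathcal H_1\ominus\mathcal H_2$. The new
observation is that, by \eqref{cs}, this remainder is controlled by a single
Cauchy sum with non-negative coefficients. It is therefore $O(1+x^2)$ on the
whole real line, and it tends to zero along a sequence of half-integers. The
first property makes it a polynomial, and the second makes it vanish. No
information on the distribution of zeros is needed, and there are no cases
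to distinguish.

The device of forming an entire function from difference quotients and
showing that it has zero type goes back to the proof of de Branges' ordering
theorem \cite[Theorem 35]{dB}; see \cite{ABB} for its use in more general
spaces of Cauchy transforms. The example in Theorem~\ref{th1} is the one
from \cite{BB}, and we only verify it directly. The other results of
\cite{BB} (perturbed spectra, indivisible intervals at prescribed types,
thin chains) are not considered here.

\subsection{Notation and organization of the paper}
We write $U\lesssim V$ if $U/V$ is bounded above, and $U\asymp V$ if $V/U$
is bounded above as well. We put
$$
\Omega=\{z\in\mathbb C:\dist(z,\mathbb Z)\ge1/2\}.
$$
If an entire function is $O\bigl((1+|z|)^Ne^{a|\Im z|}\bigr)$ on $\Omega$,
then the same is true on $\mathbb C$, by the maximum principle in the discs
$|z-n|\le1/2$.

Section~\ref{se2} contains the estimate of Cauchy sums. Theorem~\ref{th2} is
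proved in Section~\ref{se3}, and Theorem~\ref{th1} in Section~\ref{se4}.
Section~\ref{se5} supplies proofs of the standard facts about the
representation \eqref{lag}.

\section{Cauchy sums over the integers}
\label{se2}

Part (ii) of the next lemma is an elementary substitute for the weak type
estimate of the Hilbert transform.

\begin{lemma}
\label{le3}
Let $c_n\ge0$, $\sum_{n\in\mathbb Z}c_n/(1+|n|)<\infty$, and let
$$
M(z)=\sum_{n\in\mathbb Z}\frac{c_n}{|z-n|}.
$$
Then
\begin{enumerate}
\item[(i)] $M(z)\lesssim1+|z|$ for $z\in\Omega$;
\item[(ii)] $\liminf_{k\to+\infty}M(k+1/2)=0$, where $k$ runs over the
integers.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\Omega$ we have $1+|n|\le1+|z|+|z-n|\le3(1+|z|)|z-n|$. This
proves (i).

Let $X=\{5/2,7/2,\ldots\}$. For $x\in X$, write $M(x)=M_1(x)+M_2(x)$, where
$M_1$ collects the terms with $|x-n|>x/2$. For these terms
$1+|n|\le4|x-n|$, so $M_1(x)\to0$ as $x\to\infty$ by dominated convergence.
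For the other terms, $n\ge2$ and $2n/3\le x\le2n$, whence
$x\log x\asymp n\log n$. Therefore,
$$
\sum_{x\in X}\frac{M_2(x)}{x\log x}
\lesssim\sum_{n\ge2}\frac{c_n}{n\log n}\sum_{x\in X,\ x\le2n}\frac1{|x-n|}
\lesssim\sum_{n\ge2}\frac{c_n}{n}<\infty.
$$
Since $\sum_{x\in X}1/(x\log x)=\infty$, the lower limit of $M_2$ along $X$
is zero, and (ii) follows.
\end{proof}

\section{Subspaces of equal type. Proof of Theorem~\ref{th2}}
\label{se3}

We combine Lemma~\ref{le3} with the Phragm\'en--Lindel\"of principle in the
following form \cite[Theorem 6.2.4]{Boas}. If $g$ is analytic and of
exponential type in the closed upper half-plane, $g$ is bounded on
$\mathbb R$, and $\limsup_{y\to+\infty}y^{-1}\log|g(iy)|\le0$, then $g$ is
bounded in this half-plane.

\begin{proof}[Proof of Theorem~\ref{th2}]
Fix $F\in\mathcal H_1\ominus\mathcal H_2$. For $f\in\mathcal H(\nu)$, and
also for $f=1$, set
$$
C_f(z)=\sum_{n\in\mathbb Z}\frac{f(n)\overline{F(n)}\nu_n}{z-n}.
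$$
For $f=1$ the series converges by \eqref{cs}. For $f\in\mathcal H(\nu)$ its
coefficients are summable, so that $C_f(iy)=O(1/|y|)$. The function
$$
R=FC_1-C_F
$$
is entire, because the residues at the integers cancel. We claim that $R=0$.

{\bf Step 1. A majorant.} By \eqref{cs}, Lemma~\ref{le3} applies to
$$
c_n=|F(n)|+|F(n)|\nu_n+|F(n)|^2\nu_n.
$$
We have $|C_1|\le M$ and $|C_F|\le M$, and \eqref{lag} gives
$|F(z)|\le e^{\pi|\Im z|}M(z)$. Hence,
\begin{equation}
|R(z)|\le e^{\pi|\Im z|}M(z)^2+M(z),\qquad z\in\Omega.
\label{maj}
\end{equation}
By Lemma~\ref{le3}\,(i), $|R(z)|\lesssim(1+|z|)^2e^{\pi|\Im z|}$ on
$\Omega$, and therefore on $\mathbb C$. Thus $R$ is of exponential type, and
$|R(x)|\lesssim1+x^2$ on $\mathbb R$.

{\bf Step 2. The imaginary axis.} Take $h\in\mathcal H_2$ as in
\eqref{type}. Since $D_zh\in\mathcal H_2$, we have
$$
0=\langle D_zh,F\rangle=h(z)C_1(z)-C_h(z),\qquad z\notin\mathbb Z.
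$$
Consequently,
$$
R=\frac Fh\,C_h-C_F.
$$
Now $t(F)\le\Type(\mathcal H_1)=\Type(\mathcal H_2)$, so \eqref{type} shows
that $|F(iy)/h(iy)|\le e^{o(|y|)}$. Hence $|R(iy)|\le e^{o(|y|)}$ as
$|y|\to\infty$.

{\bf Step 3. Conclusion.} By Steps 1 and 2 and the Phragm\'en--Lindel\"of
principle, the functions $R(\pm z)/(z+i)^2$ are bounded in the upper
half-plane. So $R$ is a polynomial. By \eqref{maj} and
Lemma~\ref{le3}\,(ii), this polynomial tends to zero along an unbounded
sequence of half-integers. Thus $R=0$, as claimed.

In particular,
$$
\Im\bigl(F(i)C_1(i)\bigr)=\Im C_F(i)
=-\sum_{n\in\mathbb Z}\frac{|F(n)|^2\nu_n}{1+n^2},
$$
and $F(i)=0$ forces $F=0$. The linear functional $F\mapsto F(i)$ is
therefore injective on $\mathcal H_1\ominus\mathcal H_2$, and the dimension
of this space is at most one.
\end{proof}

\section{Indivisible intervals. Proof of Theorem~\ref{th1}}
\label{se4}

\subsection{Contiguous intervals}
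Two contiguous indivisible intervals would give spaces
$\mathcal H''\subset\mathcal H'$ with
$\dim(\mathcal H'\ominus\mathcal H'')=2$, where $\mathcal H'$ is in the
chain and $\mathcal H''$ is either in the chain or equal to $\{0\}$. Let
$f\in\mathcal H'\setminus\{0\}$. Some non-trivial linear combination $g$ of
$f$, $D_0f$, $D_0^2f$ lies in $\mathcal H''$. It has the form
$g=(pf+q)/z^2$ with polynomials $p\ne0$ and $q$. By \eqref{cs}, $f$ is not a
polynomial. Hence $g\ne0$, and $t(g)=t(f)$. Thus $\mathcal H''\ne\{0\}$ and
$\Type(\mathcal H'')=\Type(\mathcal H')$, contrary to Theorem~\ref{th2}.

\subsection{A chain with an indivisible interval}
We use the functions and the weights chosen in \cite{BB}. Set
$$
G(z)=\frac{\sqrt\pi}{\Gamma(\frac{1-z}2)\Gamma(1+\frac z2)}
=\frac{\Gamma(\frac{1+z}2)}{\sqrt\pi\,\Gamma(1+\frac z2)}\cos\frac{\pi z}2,
\qquad S(z)=G(-z).
$$
By the reflection formula, $G(z)S(z)=\sin(\pi z)/(\pi z)$. Stirling's
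formula for $\Re z\ge-1/2$ and the symmetry $G(-1-z)=G(z)$ give
$$
|G(z)|+|S(z)|\lesssim(1+|z|)^{-1/2}e^{\pi|\Im z|/2},\qquad z\in\mathbb C.
$$
Each integer $n\ne0$ is a zero of exactly one of $G$ and $S$. Put
$\nu_n=|n|^{1/2}$ if $G(n)=0$, put $\nu_n=|n|^{-1/2}$ if $S(n)=0$, and put
$\nu_0=1$. Then \eqref{nu1} and \eqref{nu2} hold, and
$$
\sum_{n\in\mathbb Z}\bigl(G(n)^2\nu_n+S(n)^2\nu_n^{-1}\bigr)
\lesssim\sum_{n\in\mathbb Z}(1+|n|)^{-3/2}<\infty.
$$
By Lemma~\ref{le4} below, both $G$ and $S$ satisfy \eqref{lag}. In
particular, $G\in\mathcal H(\nu)$. The functional
$\ell(f)=\sum_{n\in\mathbb Z}(-1)^nS(n)f(n)$ is bounded on
$\mathcal H(\nu)$, and $\ell(G)=1$. For $w\notin\mathbb Z$,
$$
\ell(D_wG)=\sum_{n\in\mathbb Z}(-1)^nS(n)\frac{G(w)-G(n)}{w-n}
=\frac{\pi G(w)S(w)}{\sin\pi w}-\frac1w=0.
$$
The vector $D_wG$ depends continuously on $w$, by \eqref{nu1} and dominated
convergence. So $\ell$ vanishes on the closed linear span $\mathcal H''$ of
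$\{D_wG:w\in\mathbb C\}$, and $\mathcal H''$ has codimension one in
$\mathcal H'=\mathcal H''+\mathbb CG$.

The operators $D_v$ are bounded on $\mathcal H(\nu)$ by the closed graph
theorem. The identities $(v-w)D_vD_w=D_v-D_w$ and $(D_wG)^*=D_{\bar w}G$ now
show that $\mathcal H'$ and $\mathcal H''$ are invariant under all $D_v$ and
under $f\mapsto f^*$. Hence both spaces belong to the chain, and they bound
an indivisible interval. \qed

\section{The Cauchy transform representation for the spectrum $\mathbb Z$}
\label{se5}

The two lemmas of this section are classical; compare
\cite[Theorems 22 and 26]{dB}. Their proofs do not depend on
Sections~\ref{se3} and \ref{se4}.

\begin{lemma}
\label{le4}
An entire function $f$ with $\sum_{n\in\mathbb Z}|f(n)|/(1+|n|)<\infty$
satisfies \eqref{lag} if and only if
\begin{equation}
|f(z)|\lesssim(1+|z|)e^{\pi|\Im z|},\quad z\in\mathbb C,\qquad
f(iy)=o(e^{\pi y}),\quad y\to+\infty.
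\label{gr}
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side $g$ of \eqref{lag} is an entire function equal to $f$ on
$\mathbb Z$. It satisfies the first estimate in \eqref{gr} by
Lemma~\ref{le3}\,(i), and the second one by dominated convergence.
Conversely, if $f$ satisfies \eqref{gr}, then the entire function
$(f-g)/\sin\pi z$ is $O(1+|z|)$ on $\Omega$, and hence is a polynomial. It
tends to zero along the positive imaginary axis, so $f=g$.
\end{proof}

\begin{lemma}
\label{le5}
Let $\nu$ satisfy \eqref{nu1}, and let $\supp\nu=\mathbb Z$. If \eqref{nu2}
holds, then $\mathcal H(\nu)$ is a regular de Branges space. Conversely, if
the restriction to $\mathbb Z$ maps a regular de Branges space $\mathcal H$
isometrically onto $L^2(\nu)$, then \eqref{nu2} holds and
$\mathcal H=\mathcal H(\nu)$.
\end{lemma}

\begin{proof}
Under \eqref{nu2}, formula \eqref{lag} identifies $\mathcal H(\nu)$ with
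$L^2(\nu)$, and the point evaluations are bounded by the Cauchy--Schwarz
inequality. Invariance under $f\mapsto f^*$ is clear. If
$f\in\mathcal H(\nu)$, then $D_wf\in L^2(\nu)$ by \eqref{nu1}, and $D_wf$
inherits \eqref{gr} from $f$. By \eqref{cs} and Lemma~\ref{le4},
$D_wf\in\mathcal H(\nu)$.

For the converse, let $u\in\mathcal H$ be equal to $1$ at the origin and to
$0$ at the other integers. By uniqueness, $u=u^*$. If $w$ were a non-integer
zero or a multiple zero of $u$, then the elements $u/(\cdot-w)$ and $-u/w$
of $\mathcal H$ would agree on $\mathbb Z$, and hence everywhere, which is
impossible. By Hadamard's theorem, $u(z)=e^{bz}\sin(\pi z)/(\pi z)$ with
real $b$. Since $u$ is of the Cartwright class, $b=0$. Thus the functions
$$
u_n(z)=(-1)^n(u+nD_nu)(z)=\frac{(-1)^n\sin\pi z}{\pi(z-n)},
\qquad n\in\mathbb Z,
$$
belong to $\mathcal H$. As $u_n(m)=\delta_{nm}$, they form an orthogonal
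basis there, with $\|u_n\|^2=\nu_n$. The expansion in this basis is
\eqref{lag}. Finally, the evaluation at $1/2$ is bounded, so
$\sum_{n\in\mathbb Z}|u_n(1/2)|^2/\nu_n<\infty$, which is \eqref{nu2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} E.~Abakumov, A.~Baranov, Yu.~Belov, Krein-type theorems and
ordered structure for Cauchy--de Branges spaces, arXiv:1802.03385.

\bibitem{Ag} S.~Agmon, Functions of exponential type in an angle and
singularities of Taylor series, Trans.\ Amer.\ Math.\ Soc.\ {\bf 70} (1951)
492--508.

\bibitem{BB} Yu.~Belov, A.~Borichev, On the chain structure in the
de Branges spaces, arXiv:2112.03412.

\bibitem{BM} A.~Beurling, P.~Malliavin, On the closure of characters and the
zeros of entire functions, Acta Math.\ {\bf 118} (1967) 79--93.

\bibitem{Boas} R.~P.~Boas, Entire functions, Academic Press, 1954.

\bibitem{dB} L.~de Branges, Hilbert spaces of entire functions,
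Prentice-Hall, 1968.

\bibitem{KV} S.~Khrushchev, S.~Vinogradov, Free interpolation in the space
of uniformly convergent Taylor series, Lecture Notes in Math.\ {\bf 864}
(1981) 171--213.

\bibitem{Lev} B.~Ya.~Levin, Lectures on entire functions, Transl.\ Math.\
Monographs {\bf 150}, Amer.\ Math.\ Soc., 1996.

\bibitem{MP} M.~Mitkovski, A.~Poltoratski, P\'olya sequences, Toeplitz
kernels and gap theorems, Adv.\ Math.\ {\bf 224} (2010) 1057--1070.

\bibitem{Rom} R.~Romanov, Canonical systems and de Branges spaces,
arXiv:1408.6022.

\end{thebibliography}
\end{document}
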